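\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{}[section]
\def\d{\hbox{-}}
\newcommand{\sm}{\setminus}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\title{Finding an induced net subdivision in time $O(n^7)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em net} is obtained from a triangle by attaching a pendant edge at each vertex. Chudnovsky, Seymour and Trotignon showed that an induced subdivision of the net in an $n$-vertex graph can be found in time $O(n^{16})$. We give a deterministic, combinatorial algorithm with running time $O(n^7)$. On connected graphs with $m$ edges it runs in time $O(n^3m^2)$.
\end{abstract}

\section{Introduction}

Graphs are finite, with no loops or parallel edges; $n$ and $m$ denote the numbers of vertices and edges of the input graph. The {\em net} is the graph made from a triangle by attaching a pendant edge at each vertex. We borrow some terms from~\cite{CST}. If $H$ is an induced cycle, a vertex outside $H$ whose only neighbour in $H$ is $a$ is a {\em tuft} for $H$ {\em at} $a$. Three pairwise non-adjacent tufts at different vertices make a {\em tufting}, and the subgraph induced on $H$ and a tufting is a {\em doily}. Every doily is a subdivision of the net, and every induced subdivision of the net contains a doily. So to find an induced subdivision of the net it suffices to look for a doily.

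The complexity of detecting an induced subdivision of a fixed graph is understood only in special cases. L\'ev\^eque, Lin, Maffray and Trotignon~\cite{LLMT} gave the first graphs for which the problem is NP-complete, and Aboulker, Bonnet, Picavet and Trotignon~\cite{ABPT} gave one with maximum degree three. Most of the known polynomial cases come from the three-in-a-tree algorithm of Chudnovsky and Seymour~\cite{CS}, and these became faster when Lai, Lu and Thorup~\cite{LLT} solved three-in-a-tree in near-linear time. Other methods were needed for $K_4$ (Le~\cite{Le}), for disjoint unions of triangles (Nguyen, Scott and Seymour~\cite{NSS}), and for the net. For the net, the best bound we know of is the original one of Chudnovsky, Seymour and Trotignon~\cite{CST}:

\begin{theorem}\label{old}
In time $O(n^{16})$ one can find a doily of a graph, or determine that it has none.
\end{theorem}

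We lower the exponent to seven.

\begin{theorem}\label{main}
There is a deterministic $O(n^7)$-time algorithm that finds a doily of its input graph, or determines that it has none. On connected graphs its running time is $O(n^3m^2)$.
\end{theorem}

For instance, the running time is $O(n^5)$ when $m=O(n)$. We do not prove that the exponent is optimal. The only lower bound we have is a reduction from triangle detection, given in Section~\ref{s:remarks}.

The algorithm of~\cite{CST} guesses twelve vertices of a smallest doily, and then ``cleans'' the graph, in the tradition of~\cite{CR,CCLSV}, by deleting centres of star cutsets. This removes the vertices that have neighbours all around the doily, which can then be recovered from shortest paths. We keep this general plan, and also the method of~\cite{CST} of analysing attachments by exhibiting doilies with six or seven vertices. The saving has three sources. We minimize the shortest of the three paths between tufts, rather than the number of vertices, and we clean only that path. We find a vertex to delete by a few graph searches. Finally, deletions made under a wrong guess for the far end of that path turn out to be harmless, so they never have to be undone. The proof uses no result of~\cite{CST}.

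\section{Outline of the algorithm}

The length of a path $P$ is denoted by $|P|$, and its set of internal vertices by $P^*$. We write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. A vertex {\em touches} a set (or subgraph) if it belongs to it or has a neighbour in it. A set $X$ touches $Y$ if some member of $X$ does, and otherwise $X$ is {\em anticomplete} to $Y$. A {\em hole} is an induced cycle of length at least four.

The neighbours of the three tufts divide the cycle of a doily into three paths, its {\em sides}. The {\em type} of the doily is the list of the lengths of its sides in non-decreasing order. A doily of $G$ is {\em optimal} if its type is lexicographically least. A doily is {\em small} if it has at most seven vertices, and $G$ is {\em prepared} if it is connected and has no small doily.

For an optimal doily $K$ we always use the following notation. Its cycle is $H$, its tufts are $b_1,b_2,b_3$, at $a_1,a_2,a_3$ respectively, and $S_{ij}$ is the side between $a_i$ and $a_j$. The numbering is such that the type of $K$ is
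$$(\lambda,\mu,\nu)=(|S_{12}|,|S_{13}|,|S_{23}|).$$
When we appeal to {\em optimality}, we mean one of the following two facts:
\begin{itemize}
\item no doily of $G$ has a side of length less than $\lambda$;
\item if $\{j,k\}=\{2,3\}$, no doily of $G$ has one side of length at most $|S_{1j}|$ and another of length less than $|S_{1k}|$.
\end{itemize}

Let $b_1,b_2,b_3$ be any three pairwise non-adjacent vertices. We denote by $A_i$ the set of vertices whose only neighbour in $\{b_1,b_2,b_3\}$ is $b_i$, and by $R$ the set of vertices that do not touch $\{b_1,b_2,b_3\}$. For $R'\subseteq R$, an {\em $R'$-link} is a path with interior in $R'$, and a {\em link} is an $R$-link. A {\em seed} is a quadruple $(s,b_1,b_2,b_3)$, with $b_1,b_2,b_3$ as above and $s\in A_1$. The {\em seed of $K$} is $(a_1,b_1,b_2,b_3)$. There are $O(n^2m)$ seeds.

Below, a {\em test} means an algorithm that outputs either a doily of the input graph or nothing. It {\em succeeds} if it outputs a doily. We need two tests.

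\begin{theorem}\label{short}
There is an $O(n^3m^2)$-time test, with input a prepared graph $G$, that succeeds if $G$ has an optimal doily with $\lambda\le 3$.
\end{theorem}

\begin{theorem}\label{long}
There is an $O(nm)$-time test, with input a prepared graph $G$ and a seed, that succeeds if the seed is that of an optimal doily with $\lambda\ge 4$.
\end{theorem}

Section~\ref{s:closing} contains a subroutine common to both. We prove \ref{short} in Section~\ref{s:short}, and \ref{long} in Sections~\ref{s:spider} and~\ref{s:cleaning}. Together they give the main result.

\subsection*{Proof of \ref{main}}

We treat components separately, so let $G$ be connected, and compute its adjacency matrix. A small doily is covered by three edges and at most one more vertex. Hence we can find one, if there is one, in time $O(nm^3)\le O(n^3m^2)$. Otherwise $G$ is prepared. Run \ref{short}, and run \ref{long} for every seed. This takes time $O(n^3m^2)$. If $G$ has a doily, then it has an optimal one, and so one of the tests succeeds.~$\Box$

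\medskip
In Sections \ref{s:closing}--\ref{s:cleaning}, $G$ is a prepared graph and $K$ denotes an optimal doily of $G$. In the correctness proofs, the sets $A_i$ and $R$ are those defined by the tufts of $K$.

\section{Completing a clean side}\label{s:closing}

\begin{theorem}\label{cap}
Let $F$ be an induced path, and let $v\notin V(F)$ have a neighbour in $F$ and be non-adjacent to the ends of $F$. If some neighbour $v'$ of $v$ does not touch $F$, then the first and last neighbours of $v$ in $F$ are equal or non-adjacent.
\end{theorem}

\begin{proof}
Otherwise these two vertices form a triangle with $v$. Then $v'$ and the vertices of $F$ immediately before and after them form a tufting, giving a net.
\end{proof}

\begin{theorem}\label{third}
Let $(s,b_1,b_2,b_3)$ be a seed, let $x\in A_2$ and $y\in A_3$, and let $P$ be an induced link between $s$ and $x$. Let $W\subseteq R\cup\{y\}$ be connected, contain $y$, and be anticomplete to $P^*$. Suppose that $s$ has a unique neighbour $z$ in $W$, and $x$ has a unique neighbour $z'$ in $W$. If $|P|=1$, suppose also that $z,z'$ are distinct and non-adjacent. Then a doily can be found in time $O(m)$.
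\end{theorem}

\begin{proof}
Let $F$ be an induced path of $W$ between $z$ and $z'$. Then $P$ and $F$ form a hole $C$ with tufts $b_1,b_2$. Take a shortest path in $W\cup\{b_3\}$ from $b_3$ to a vertex $v$ with a neighbour in $F$. This path is disjoint from $F$, and hence anticomplete to $P$.

If $v$ has only one neighbour in $F$, then $b_1,b_2,v$ is a tufting for $C$. Otherwise $v\ne b_3$, and the vertex $v'$ preceding $v$ does not touch $C$. Also $|F|\ge1$, and so $C$ has length at least five. As in \ref{cap}, the first and last neighbours of $v$ in $F$ are non-adjacent. Rerouting $C$ through $v$ gives a hole with tufting $b_1,b_2,v'$.
\end{proof}

Suppose that $\lambda\ge2$, and let $F_K=V(S_{13})\sm N[a_1]$. This is the vertex set of a path with one end $a_3$. We call a link $P$ between $a_1$ and $a_2$ {\em clean} if it is induced, $|P|\le\lambda$, and $P^*$ is anticomplete to $F_K$.

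\begin{theorem}\label{clean}
If $\lambda\ge2$ and $P$ is a clean link, then $P^*$ is anticomplete to $S_{13}^*\cup\{a_3\}\cup S_{23}^*$.
\end{theorem}

\begin{proof}
Let $g$ be the neighbour of $a_1$ in $S_{13}$. The neighbour of $g$ in $F_K$ does not touch the path $b_1\d P\d b_2$, and in particular $g\notin V(P)$. Let $p$ be the neighbour of $g$ in $P$ closest to $a_2$.

If $p=a_1$, let $r=a_1$ and $P'=b_1\d P\d b_2$. Otherwise $p$ is non-adjacent to $a_1$ by \ref{cap}, and $p\neq a_2$, so $\lambda\ge3$. In this case let $r=g$ and $P'=a_1\d g\d p\d P\d a_2\d b_2$. In both cases $P'$ is an induced path with second vertex $r$, and $a_3$ does not touch $P'$. The subpath of $P'$ from $r$ to $a_2$ has length at most $\lambda$, and less than $\lambda$ if $r=g$.

Let $u$ be the first vertex of $S_{23}$, starting from $a_3$, that touches $P'$. Then $u\in S_{23}^*\sm V(P')$. Let $q$ be the first neighbour of $u$ in $P'$. The hole
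$$r\d P'\d q\d u\d S_{23}\d a_3\d S_{13}\d r$$
has $b_3$ and the first vertex of $P'$ as tufts. If $q$ is the only neighbour of $u$ in $P'$, the successor of $q$ completes a tufting. If not, the last neighbour of $u$ in $P'$ does, by \ref{cap}. The side from $r$ to $q$ or $u$, respectively, has length less than $\lambda$, unless $r=a_1$ and $q=a_2$. So by optimality $r=a_1$ and $q=a_2$, and the result follows.
\end{proof}

\begin{theorem}\label{closing}
There is an $O(m)$-time test whose input is a seed $(s,b_1,b_2,b_3)$, a vertex $x\in A_2\sm N(s)$, and an induced link $P$ between $s$ and $x$. It succeeds if the seed is that of $K$, $x=a_2$, and $P$ is clean.
\end{theorem}

\begin{proof}
Let $R_0$ be the set of vertices of $R$ that do not touch $P^*$. By two breadth-first searches, look for $y\in A_3$, not touching $P$, that has an $(R_0\sm N(x))$-link to $s$ and an $(R_0\sm N(s))$-link to $x$. If there is one, take the two links shortest, let $W$ be the union of their vertex sets with $s,x$ removed, and apply \ref{third}. Under the stated hypotheses $a_3$ is a possible choice of $y$, by \ref{clean}.
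\end{proof}

\section{Doilies with a short side}\label{s:short}

There are $O(nm^2)$ ways to choose a seed together with a vertex $x\in A_2$, and $O(n^3m)$ ways to choose a seed together with an arbitrary vertex. Thus \ref{short} follows from \ref{one}, \ref{hexagon} and \ref{twothree} below, by trying all choices.

\begin{theorem}\label{one}
There is an $O(n^2)$-time test, with input a seed $(s,b_1,b_2,b_3)$ and $x\in A_2\cap N(s)$, that succeeds if $\lambda=1$, the seed is that of $K$, and $x=a_2$.
\end{theorem}

\begin{proof}
First look for a shortest $(R\sm N(s))$-link from $x$ to $A_3\cap N(s)$. If there is one, it forms with $s$ an induced cycle with tufting $b_1,b_2,b_3$. This succeeds when $\mu=1$.

Now define
$$M=(R\cup A_3)\sm(N(s)\cup N(x)),\quad Z=(R\cap N(s))\sm N(x),\quad Z'=(R\cap N(x))\sm N(s).$$
Say that a vertex of $Z\cup Z'$ {\em reaches} $y\in M\cap A_3$ if there is an $(M\cap R)$-link between them. By \ref{third} it is enough to find non-adjacent $z\in Z$ and $z'\in Z'$ that reach a common vertex. If $\mu\ge2$, then $K$ contains such a pair, because $K$ is not small.

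By radix sorting, give labels to the members of $Z\cup Z'$, so that two get the same label exactly when they have the same neighbours in $M$. If $z\in Z$ and $z'\in Z'$ are adjacent, they have the same label. Indeed, the hole $s\d z\d z'\d x\d s$ has tufts $b_1,b_2$, and a vertex of $M$ adjacent to just one of $z,z'$ would give a small doily.

For each $y\in M\cap A_3$, record two members of $Z$ with different labels that reach $y$, or one if only one label occurs, or none if no member reaches $y$. Do the same for $Z'$. Also record, for each $z\in Z$, one vertex that it reaches, if any. This takes time $O(m)$, by first making the corresponding records for each component of $G[M\cap R]$.

If two vertices $z\in Z$, $z'\in Z'$ with different labels reach some $y$, then the records at $y$ contain such a pair, and it is non-adjacent. Vertices with the same label reach the same vertices. So each non-adjacent pair with equal labels can be examined in constant time.
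\end{proof}

\begin{theorem}\label{hexagon}
There is an $O(m)$-time test, with input a seed $(s,b_1,b_2,b_3)$ and $r\in R\sm N(s)$, that succeeds if $K$ has type $(2,2,2)$, the seed is that of $K$, and $S_{23}^*=\{r\}$.
\end{theorem}

\begin{proof}
Let $Z=(R\cap N(s))\sm N(r)$. For $i=2,3$, let $X_i$ be the set of vertices of $(A_i\cap N(r))\sm N(s)$ with a neighbour in $Z$. By counting neighbours, look for non-adjacent $x\in X_2$ and $y\in X_3$. Under the stated hypotheses $a_2,a_3$ is such a pair.

Let $p,q\in Z$ be neighbours of $x,y$ respectively. If $p$ is adjacent to $y$, the hole $p\d x\d r\d y\d p$ has tufting $s,b_2,b_3$, giving a small doily. So $p$ is non-adjacent to $y$, and likewise $q$ is non-adjacent to $x$. If $p,q$ are adjacent, the triangle $s\d p\d q\d s$ has tufting $b_1,x,y$, which is also impossible. Hence $s\d p\d x\d r\d y\d q\d s$ is a hole, with tufting $b_1,b_2,b_3$.
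\end{proof}

\begin{theorem}\label{twothree}
There is an $O(m)$-time test, with input a seed $(s,b_1,b_2,b_3)$ and $x\in A_2\sm N(s)$, that succeeds if $\lambda\in\{2,3\}$, $\nu\ge3$, the seed is that of $K$, and $x=a_2$.
\end{theorem}

\begin{proof}
Let $U$ be the component containing $b_3$ of the subgraph induced on the vertices that do not touch $\{s,x,b_1,b_2\}$. Find a shortest link $P$ between $s$ and $x$ with $P^*$ anticomplete to $U$, if there is one, and apply \ref{closing}. Under the stated hypotheses $F_K\subseteq U$. So it suffices to show that $S_{12}^*$ is anticomplete to $U$, for then $P$ exists and is clean.

Suppose not. Since $\lambda\le3$, the sets $S_{12}^*$ and $U$ are disjoint. Take a shortest path of $U$ from $b_3$ to a vertex $v$ with a neighbour in $S_{12}^*$. Then $v\notin V(K)$. By \ref{cap}, applied to $b_1\d S_{12}\d b_2$, the vertex $v$ has a unique neighbour $c$ in $S_{12}$.

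Let $S_{13}\cup S_{23}$ have vertices $s=v_0,v_1,\ldots,v_\ell=x$ in order, so $\ell\ge5$. Let $I\subseteq\{1,\ldots,\ell-1\}$ be the set of $i$ such that $v$ is adjacent to $v_i$. If $I=\emptyset$, the tufting $b_1,b_2,v$ for $H$ contradicts optimality. Let $\alpha=\min I$. What follows does not use $\mu\le\nu$, so by the symmetry between $s$ and $x$ we may assume that $\alpha\le\ell-\max I$. Then $\alpha\le\ell/2$, and so $\alpha\le\ell-3$.

The hole $C=s\d S_{12}\d c\d v\d v_\alpha\d\cdots\d v_0$ has two non-adjacent tufts, namely $b_1$ and the vertex following $c$ in $S_{12}$. By optimality they do not extend to a tufting. It follows that $\alpha+1\in I$, and that $I$ contains no $i$ with $\alpha+2\le i\le\ell-2$. If $\ell-1\in I$, then $\alpha=1$, and the same argument from the other end gives $\ell-2\in I$, a contradiction. So $I=\{\alpha,\alpha+1\}$.

The triangle $v\d v_\alpha\d v_{\alpha+1}\d v$ has tufts $c,v_{\alpha-1},v_{\alpha+2}$. They are not a tufting, so $\alpha=1$ and $c$ is adjacent to $s$. Now $v$ is non-adjacent to $b_3$, since otherwise $b_3$ would complete a tufting for $C$. But then $s,b_2,b_3$ is a tufting for the hole $c\d v\d v_2\d\cdots\d v_\ell\d S_{12}\d c$. This doily has a side of length $\lambda-1$, a contradiction.
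\end{proof}

\section{Attachments to a spider}\label{s:spider}

In this section $\lambda\ge4$, and $R'$ is a subset of $R$. A {\em spider} is an induced subgraph $T$ of $G$ that is a subdivision of $K_{1,3}$ with leaves $b_1,b_2,b_3$. Its vertex $c$ of degree three is its {\em centre}, and the {\em leg} $L_i$ is the component of $T\sm c$ containing $b_i$. We denote the vertices of $L_i$, starting next to $c$, by $z_i,z_i',z_i'',\ldots$. Let $P$ be the path of $T$ between the neighbours of $b_1$ and $b_2$. We call $T$ {\em tight} (for $R'$) if
\begin{itemize}
\item $c\in P^*$ and $|P|\le\lambda$;
\item for every $q\in R'\sm V(T)$, the neighbours of $q$ in $P$ lie in a subpath of length two; and
\item if $q\in R'\sm V(T)$ has two non-adjacent neighbours in $P$, then it has no neighbour in $L_3\sm z_3$.
\end{itemize}

Fix a tight spider $T$. The vertices of $R'\sm N[c]$ are {\em free}. A {\em bridge} is an induced path of free vertices that touches at least two legs, and has no proper subpath that does so. A free vertex outside $T$ is {\em full} if its set of neighbours in $T$ is $\{z_1,z_2,z_3\}$. For $i\ne j$, it is an {\em $(i,j)$-vertex} if this set is $\{z_i,z_i',z_j\}$. No free vertex is adjacent to a leaf of $T$, so each of its neighbours in a leg has a successor in that leg.

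\begin{theorem}\label{bridge}
Every bridge consists of one vertex, which is either full or an $(i,j)$-vertex with $3\in\{i,j\}$. Moreover, every neighbour of an $(i,j)$-vertex that is not in $N[c]$ touches $L_i$.
\end{theorem}

\begin{proof}
Let $q_1\d\cdots\d q_h$ be a bridge. If $h\ge2$, then by minimality $q_1$ and $q_h$ each touch exactly one leg, these legs are different, and no other vertex of the bridge touches a leg. A vertex of one leg touches no other leg. It follows that every bridge is disjoint from $T$.

Suppose first that $h=1$ and $q_1$ touches both $L_1$ and $L_2$. By tightness its neighbours in $T$ are $z_1,z_2$ and possibly $z_3$. If it is not full, then the hole $c\d z_1\d q_1\d z_2\d c$ has tufting $z_1',z_2',z_3$, which is impossible.

So we may assume that the bridge touches exactly two legs, that $q_1$ touches $L_i$ and $q_h$ touches $L_j$, and that $3\in\{i,j\}$ if $h=1$. Let $L_k$ be the third leg.

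Suppose that $q_1$ has exactly two neighbours in $L_i$, and they are adjacent. They form a triangle with $q_1$, and the vertices of $T$ just before and after them are tufts for it. A third tuft is $q_2$ if $h\ge2$, and the last neighbour of $q_1$ in $L_j$ if $h=1$. These three vertices form a tufting unless $h=1$ and $q_1$ is an $(i,j)$-vertex. So in this case the first assertion holds. Thus we may assume that the first and last neighbours of $q_1$ in $L_i$ are equal or non-adjacent, and similarly for $q_h$ and $L_j$.

Let $C$ be the hole formed by the bridge and the path of $T$ between these two first neighbours. Then $z_k$ is a tuft for $C$ at $c$. There is also a tuft in $L_i$: the successor of the neighbour of $q_1$ if that neighbour is unique, and otherwise the last neighbour of $q_1$. Similarly there is one in $L_j$. The last two could be tufts at the same vertex only if $h=1$ and $q_1$ had two non-adjacent neighbours in each of $L_i,L_j$, and tightness excludes this. So we have a doily. One of $i,j$ is in $\{1,2\}$, and the side leaving $c$ along that leg has length less than $|P|\le\lambda$, a contradiction. This proves the first assertion.

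Finally, let $q$ be an $(i,j)$-vertex. A neighbour of $q$ that is not in $N[c]$ and does not touch $L_i$ would form, with $c$ and $z_i''$, a tufting for the triangle $q\d z_i\d z_i'\d q$.
\end{proof}

\begin{theorem}\label{separate}
If a connected set $D$ of free vertices touches both $L_1$ and $L_2$, then all its vertices are full.
\end{theorem}

\begin{proof}
Suppose that $q\in D$ is full and has a neighbour $q'\in D$ that is not. If there are two legs $L_i,L_j$ not touched by $q'$, then the hole $c\d z_i\d q\d z_j\d c$ has tufting $z_i',z_j',q'$. Otherwise $q'$ is an $(i,j)$-vertex by \ref{bridge}, and the triangle $q\d q'\d z_j\d q$ has tufting $z_k,z_i',z_j'$, where $k$ is the third index. Either way there is a small doily. So we may assume, for a contradiction, that no vertex of $D$ is full.

Let $q_1\d\cdots\d q_h$ be a shortest path of $D$ such that $q_1$ touches $L_1$ and $q_h$ touches $L_2$. By \ref{bridge}, $h\ge2$ and this path is not a bridge. So it touches $L_3$; let $q_t$ be its first vertex that does. If $t=h$, then $q_h$ is a $(2,3)$-vertex or a $(3,2)$-vertex, and so $q_{h-1}$ touches $L_2$ or $L_3$ by \ref{bridge}, a contradiction. Thus $t<h$, so $q_1\d\cdots\d q_t$ is a bridge, and hence $t=1$. Since $q_2$ does not touch $L_1$, it follows that $q_1$ is a $(3,1)$-vertex. Similarly $q_h$ is a $(3,2)$-vertex.

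If $q_1,q_h$ are adjacent, the triangle $q_1\d q_h\d z_3'\d q_1$ has tufting $z_1,z_2,z_3''$. If not, the hole $c\d z_1\d q_1\d z_3'\d q_h\d z_2\d c$ has tufting $z_1',z_2',z_3''$, giving a doily of type $(2,2,2)$. Both contradict $\lambda\ge4$.
\end{proof}

\section{Cleaning exposed vertices}\label{s:cleaning}

We now describe the test of \ref{long}. Given a seed $(s,b_1,b_2,b_3)$, it maintains two sets, initially $R'=R$ and $X=A_2\sm N(s)$. Let $d(u,v)$ denote the length of a shortest $R'$-link between $u$ and $v$ (infinite if there is none), for the current set $R'$. For $x\in X$ with $d(s,x)$ finite, we make the following definitions.
\begin{itemize}
\item $\Delta$ is the set of $v\in R'$ with $d(s,v)+d(v,x)=d(s,x)$.
\item A {\em source} is a vertex $y\in A_3\sm(N(s)\cup N(x))$ with $d(s,y)+d(y,x)>d(s,x)$.
\item A vertex $c\in\Delta$ is {\em exposed} if there is a path $Q$ from a source $y$ to a neighbour $z$ of $c$ (possibly $y=z$), such that $V(Q\sm y)\subseteq R'\sm(\Delta\cup N(s)\cup N(x))$, and $Q\sm z$ is anticomplete to $\Delta$.
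\end{itemize}
The test repeats the following {\em round} until it stops.
\begin{itemize}
\item Choose $x\in X$ with $d(s,x)$ finite and minimum. If there is none, stop.
\item If some vertex is exposed, choose an exposed vertex $c$ with $d(s,c)$ minimum, and delete it from $R'$.
\item Otherwise, apply \ref{closing} to a shortest $R'$-link between $s$ and $x$. If this succeeds, output the doily and stop. If not, delete $x$ from $X$.
\end{itemize}
The set $R'$ is never restored when $x$ changes. On the other hand, \ref{closing} is run in the whole of $G$, and may use vertices that have been deleted from $R'$.

Two breadth-first searches give $x$, $\Delta$ and the sources. The exposed vertices are found by one more search, which starts from the sources, moves within $R'\sm(\Delta\cup N(s)\cup N(x))$, and does not continue from a vertex with a neighbour in $\Delta$. So a round takes time $O(m)$. Every round except the last shrinks $R'\cup X$, and therefore the total time is $O(nm)$.

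The heart of the correctness proof is the next statement. It covers all rounds up to the removal of $a_2$, including those with $x\ne a_2$.

\begin{theorem}\label{safe}
Suppose that $\lambda\ge4$ and the test is run on the seed of $K$. As long as $a_2\in X$, no vertex of $S_{12}^*\cup S_{13}^*$ is deleted from $R'$.
\end{theorem}

\begin{proof}
Suppose not, and consider the first round in which such a vertex $c$ is deleted. We use the values of $R',x,\Delta$ in this round, before the deletion. Thus $s=a_1$ and $S_{12}^*\cup S_{13}^*\subseteq R'$, and $d(s,x)\le d(s,a_2)\le\lambda$.

Let $P$ be a shortest $R'$-link between $s$ and $x$ containing $c$. Let $Q$, with ends $y,z$, be an induced path showing that $c$ is exposed. The vertex $z$ does not have two non-adjacent neighbours in $P$, because it is a source or belongs to $R'\sm\Delta$. By \ref{cap}, applied to $b_1\d P\d b_2$, its only neighbour in $P$ is $c$. Hence $P,Q,b_1,b_2,b_3$ form a spider $T$ with centre $c$, where $z_3=z$. It is tight, because $P$ is shortest, and a vertex of $R'$ with two non-adjacent neighbours in $P$ belongs to $\Delta$. We use the notation of Section~\ref{s:spider}.

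Let $\{j,k\}=\{2,3\}$, where $c\in S_{1k}^*$. We order $S_{1j}$ and $S_{1k}$ starting from $s$, and denote the vertices of $S_{1j}$ by $s,w_1,w_2,\ldots$. Let $J=S_{1j}^*$, so $w_1,w_2,w_3\in J$. Let $B$ be the set of vertices of $S_{1k}^*$ that precede $c$ and are non-adjacent to $c$. Each of $J,B$ consists of free vertices, and if non-empty it is connected and touches $L_1$, since $s\in V(L_1)$. If $B\neq\emptyset$, then $s$ is non-adjacent to $c$, and so $s\ne z_1$.

\step{1}{Neither $J$ nor $B$ touches $L_2$.}
By \ref{separate}, it is enough to find a vertex that is not full in each of these sets, if non-empty. A full vertex is adjacent to $s$ if and only if $s=z_1$. So $w_1,w_2$ are not both full, and the first vertex of $B$ is not full. This proves (1).

\step{2}{$B$ does not touch $L_3$.}
Suppose that it does; then $s\notin N[c]$. Let $D$ be either of $B,J$ that touches $L_3$, and let $g_D$ be its first vertex that does so. Among the vertices of $D$ up to $g_D$, take the last that touches $L_1$. The subpath of $D$ from this vertex to $g_D$ is a bridge. So by \ref{bridge} and (1), $g_D$ is a $(1,3)$-vertex or a $(3,1)$-vertex. Its predecessor (possibly $s$) does not touch $L_3$, and hence $g_D$ is a $(1,3)$-vertex. The hole $c\d z_1\d g_D\d z_3\d c$ has tufts $z_2,z_3'$. Since there is no small doily,
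\begin{itemize}
\item[$(*)$] every vertex of $B\cup J\cup\{s\}$ that does not touch $L_3$ is adjacent to both or neither of $z_1,g_D$.
\end{itemize}
In particular, the predecessor of $g_D$ is adjacent to $z_1$.

Taking $D=B$, we see that $z_1$ has three neighbours in $S_{1k}$, so $z_1\in R\sm V(H)$. Moreover its first neighbour $f$ in $S_{1k}$ is at distance at least three from $c$ along $S_{1k}$. Suppose that $z_1$ has no neighbour in $J$. If it also has none in $S_{23}\sm a_k$, then we can shorten $S_{1k}$ by rerouting it through $z_1$, contrary to optimality. Otherwise let $u$ be its neighbour in $S_{23}$ closest to $a_j$. The hole
$$s\d S_{1k}\d f\d z_1\d u\d S_{23}\d a_j\d S_{1j}\d s$$
has tufting $b_1,b_j,c$. One side is $S_{1j}$, and the side from $s$ to $z_1$ is shorter than $S_{1k}$, again contrary to optimality.

So $z_1$ has a neighbour in $J$. This neighbour is non-adjacent to $g_B$, so by $(*)$ it touches $L_3$. Thus $g_J$ exists. The predecessor of $g_J$ is adjacent to $z_1$, and so by $(*)$ it is adjacent to $g_B$. It must therefore be $s$. Consequently $g_J=w_1$ and $z_1'=s$.

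By \ref{bridge}, $w_2$ touches $L_1=z_1\d s\d b_1$, and so it is adjacent to $z_1$. Since $w_2$ is non-adjacent to $g_B$, it touches $L_3$, by $(*)$. It is non-adjacent to $z_1'=s$, and so it is a $(3,1)$-vertex. In particular $z_3'$ is a vertex of $Q\sm z$ adjacent to $w_2$, and hence $w_2\notin\Delta$. Also $w_2$ is non-adjacent to $x$, by (1). But then the path $y\d Q\d z_3'\d w_2$ shows that $z_1$ is exposed, and $d(s,z_1)<d(s,c)$, contrary to the choice of $c$. This proves (2).

\step{3}{There exist $e\in S_{1k}^*$ and an induced path $M$ from $b_2$ to $b_3$, containing $x,e,y$, such that
\begin{itemize}
\item for $i=2,3$, the component $M_i$ of $M\sm e$ containing $b_i$ has all its vertices in $V(L_i)\cup\{c\}$;
\item $M\sm e$ is anticomplete to the set of vertices of $S_{1k}$ that precede $e$; and
\item the subpath of $M$ from $e$ to $x$ has length at most $\lambda-1$.
\end{itemize}}
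Let $M_0$ be the path of $T$ between $b_2$ and $b_3$, and let $c^-$ be the predecessor of $c$ in $S_{1k}$. By (1) and (2), no vertex of $S_{1k}$ that precedes $c^-$ touches $M_0$. In particular $c^-\notin V(M_0)$. If $c$ is the only neighbour of $c^-$ in $M_0$, take $e=c$ and $M=M_0$.

Otherwise $c^-\ne s$, and by \ref{cap} the first and last neighbours of $c^-$ in $M_0$ are non-adjacent. Take $e=c^-$, and obtain $M$ by rerouting $M_0$ through $c^-$. In this case $c$ is non-adjacent to $s$, so the subpath of $P$ from $c$ to $x$ has length at most $\lambda-2$, which gives the last condition. This proves (3).

\medskip
For $i=2,3$, let $t_i$ be the neighbour of $e$ in $M_i$, and order $M_i$ starting from $t_i$. By (1), $J$ does not touch $M_2$.

\step{4}{$J$ does not touch $M_3$.}
Suppose that $g$ is the first vertex of $J$ that does. Then $g\notin V(M_3)$; let $p$ be its first neighbour in $M_3$. The hole
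$$C=s\d S_{1k}\d e\d M\d p\d g\d S_{1j}\d s$$
has tufts $b_1,t_2$. If $p$ is the only neighbour of $g$ in $M_3$, its successor completes a tufting. If $g$ has two non-adjacent neighbours in $M_3$, the last one does. In both cases one side at $s$ is shorter than $S_{1k}$, and the other has length at most $|S_{1j}|$, contrary to optimality.

So the neighbours of $g$ in $M_3$ are $p$ and its successor $p'$. The triangle $g\d p\d p'\d g$ has three tufts: the predecessor of $g$, and the vertices of $M$ just before $p$ and just after $p'$. Two of these must be adjacent. It follows that $g=w_1$, that $e$ is adjacent to $s$, and that $p=t_3$. Thus $C=s\d e\d p\d w_1\d s$, and $p\notin V(H)$. Also $p\in R$, since $p'\ne b_3$.

Neither $w_2$ nor $w_3$ forms a tufting for $C$ with $b_1,t_2$. So $p$ is adjacent to $w_2$ and not to $w_3$. The triangle $p\d w_1\d w_2\d p$ has tufts $s,w_3$, and therefore all neighbours of $p$ in $H$ belong to $\{e,w_1,w_2,w_4\}$. In particular, the successor of $e$ in $S_{1k}$ is a tuft for $C$. It does not form a tufting with $b_1$ and $w_4$, so $p$ is non-adjacent to $w_4$.

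Now replace $s,w_1$ by $p$ in $H$. We obtain a hole with tufting $s,b_2,b_3$, and the two sides at $e$ have lengths $|S_{1j}|$ and $|S_{1k}|-1$. This contradicts optimality, and proves (4).

\medskip
Let $u_0=a_j,u_1,u_2$ be the first three vertices of $S_{23}$, starting from $a_j$. Since all sides of $K$ have length at least four, none of these vertices touches the path $s\d S_{1k}\d a_k\d b_k$. Write $t=t_k$. Then $t\notin\{u_0,u_1,u_2\}$, and $t$ is non-adjacent to $b_1$ and $b_j$.

\step{5}{$t$ is non-adjacent to $u_0,u_1,u_2$.}
Suppose that $t$ is adjacent to $u_i$, with $i\le2$ minimum. Then $t\notin V(K)$, because the neighbours of $e$ in $K$ lie in $S_{1k}$. The hole
$$s\d S_{1k}\d e\d t\d u_i\d S_{23}\d u_0\d S_{1j}\d s$$
has tufts $b_1,b_j$. Let $h_1,h_2$ be the two vertices following $e$ in $s\d S_{1k}\d a_k\d b_k$. If $t$ is non-adjacent to $h_1$, then $h_1$ is a third tuft, at $e$, contrary to optimality. If $t$ is adjacent to $h_2$, then $h_2$ is a third tuft, at $t$, and there is a side of length $i+1<\lambda$. So $t$ is adjacent to $h_1$ and not to $h_2$. But then $u_i,h_2$ and the predecessor of $e$ in $S_{1k}$ form a tufting for the triangle $t\d e\d h_1\d t$. This proves (5).

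\medskip
Let $v\in\{x,y\}$ be the neighbour of $b_j$ in $M$, and let $W=V(M_j)\sm\{v,b_j\}$. Since $J$ does not touch $M_j$, we have $u_0\notin V(M_j)$.

\step{6}{None of $u_0,u_1,u_2$ touches $W$.}
Suppose that $u_i$ does, with $i$ minimum. Then $u_i\notin W$; let $p$ be its first neighbour in $W$. The hole
$$s\d S_{1k}\d e\d M\d p\d u_i\d S_{23}\d u_0\d S_{1j}\d s$$
has tufting $b_1,t,b_j$. Its sides at $s$ are $S_{1j}$ and a proper subpath of $S_{1k}$, contrary to optimality. This proves (6).

\medskip
Let $C$ be the hole formed by the paths $s\d S_{1k}\d e\d M\d v$ and $S_{1j}$, together with the edge $vu_0$ if it exists, and with the path $v\d b_j\d u_0$ if not. It has tufts $b_1,t$. If $v$ is non-adjacent to $u_1$, then $b_1,t,u_1$ is a tufting, contrary to optimality as in (6). So $v$ is adjacent to $u_1$. There are three cases.
\begin{itemize}
\item If $v$ is adjacent to $u_2$, then $b_1,t,u_2$ is a tufting for $C$, with $u_2$ a tuft at $v$.
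\item If $v$ is adjacent to neither $u_0$ nor $u_2$, replace $b_j$ by $u_1$ in $C$. The new hole has tufting $b_1,t,u_2$, with $u_2$ a tuft at $u_1$.
\item If $v$ is adjacent to $u_0$ and not to $u_2$, then $u_2$, the last vertex of $J$, and the neighbour of $v$ in $M\sm b_j$ form a tufting for the triangle $v\d u_0\d u_1\d v$. This is impossible.
\end{itemize}
In the first two cases we have a doily in which the side from $s$ to $e$ is shorter than $S_{1k}$. By optimality $k\ne2$, so $j=2$ and $v=x$. By (3), the other side at $e$ has length at most $\lambda=|S_{1j}|$. This contradicts optimality, and proves \ref{safe}.
\end{proof}

\noindent{\bf Proof of \ref{long}.\ \ }
We have already bounded the running time. Suppose that $\lambda\ge4$, and that the test is run on the seed of $K$ and does not succeed. By \ref{safe}, $d(s,a_2)\le\lambda$ as long as $a_2\in X$. So there is a round in which $x=a_2$ is deleted from $X$. In that round $S_{12}^*\cup S_{13}^*\subseteq R'$, and no vertex is exposed.

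We claim that $a_3$ is a source. If not, then $d(s,a_3)+d(a_3,x)\le d(s,x)$. Hence some shortest path between $s$ and $x$ in $G[R'\cup\{s,x,a_3\}]$ contains $a_3$. With $b_1,b_2,b_3$, this path forms a tight spider with centre $a_3$, in which $z_3=b_3$. The set $S_{12}^*$ is connected, consists of free vertices, and touches $L_1$ and $L_2$. None of its vertices is full, since none is adjacent to $b_3$. This contradicts \ref{separate}, and proves the claim.

Suppose that $F_K$ touches $\Delta$, and let $z$ be the first vertex of $F_K$, starting from $a_3$, that does so. Then $z\notin\Delta$. The subpath of $S_{13}$ from $a_3$ to $z$ shows that the neighbours of $z$ in $\Delta$ are exposed, a contradiction. So $F_K$ is anticomplete to $\Delta$. Hence the link given to \ref{closing} in this round is clean, and \ref{closing} succeeds, a contradiction. This proves \ref{long}.~$\Box$

\section{Remarks}\label{s:remarks}

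Detecting a fixed induced subgraph that contains a triangle is at least as hard as detecting a triangle~\cite{DVW}. The same holds for doilies.

\begin{theorem}\label{lower}
Given an $n$-vertex graph $F$, one can construct in time $O(n^2)$ a graph $G$ with $3n+3$ vertices that has a doily if and only if $F$ has a triangle.
\end{theorem}

\begin{proof}
Let $V_1,V_2,V_3$ be copies of $V(F)$. Make each $V_i$ a clique, and join two vertices in different copies unless the corresponding vertices of $F$ are adjacent. The resulting graph has a stable set of size three if and only if $F$ has a triangle. Obtain $G$ by adding a triangle $e_1e_2e_3$, and joining each $e_i$ to all of $V_i$. A triangle of $F$ gives a tufting for $e_1e_2e_3$.

Conversely, $G$ is covered by the three cliques $V_i\cup\{e_i\}$, and every doily other than the net has a stable set of size four. So a doily of $G$ is a net, and we may number its tufts and their neighbours so that $a_i,b_i\in V_i\cup\{e_i\}$. At most one tuft is in $\{e_1,e_2,e_3\}$, so we may assume that $b_2\in V_2$ and $b_3\in V_3$. One of $a_1,b_1$ is in $V_1$, and together with $b_2,b_3$ it gives a triangle of $F$.
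\end{proof}

This leaves a wide gap. A natural next question is whether a doily can be found in time $O(n^6)$, the time taken by exhaustive search for the net itself. We have not been able to settle this.

\end{document}
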